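\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sS}{\mathsf S}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\bx}{\mathbf x}

\title{Equifacetted polytopes whose facets are products of simplices: Beyond the prism case}
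\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $p\ge q\ge1$.
We show that some polytope has all its facets combinatorially isomorphic to $\Delta^p\times\Delta^q$ if and only if $p=q+1$ or $p=q=1$.
This proves a conjecture of Castillo, Pineda-Villavicencio and Samper, and it leads to a solution of the facet problem of Perles and Shephard for all $d$-polytopes with $d+2$ facets.
If a product of two or more simplices, none of them a segment, is the facet type of an equifacetted polytope, then we prove that the dimensions of its factors take exactly two values, and that these are consecutive.
When segments are allowed we find new facet types, among them the product of a triangle with any cube.
Finally, we give a prismatical $4$-polytope that cannot be subdivided into products of two triangles without new vertices.
\end{abstract}

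\section{Introduction}

A convex polytope is \emph{equifacetted} if any two of its facets are combinatorially isomorphic.
Perles and Shephard~\cite{PerShe67} began the systematic study of the polytopes that can occur as facets in this way.

\begin{definition}[Facet types and nonfacets]
A polytope $\sF$ is a \emph{facet type} if there is a polytope all of whose facets are combinatorially isomorphic to $\sF$.
Otherwise $\sF$ is a \emph{nonfacet}.
\end{definition}

Little is known when $\sF$ is simple; see Schulte's survey~\cite{Sch10}.
Barnette~\cite{Bar69} found simple nonfacets of dimension four.
Recently Castillo, Pineda-Villavicencio and Samper~\cite[Theorem~1.4(viii)]{CPS26} proved that the prism $\Delta^p\times\Delta^1$ is a nonfacet for every $p\ge3$, where $\Delta^p$ denotes the $p$-simplex.
They conjectured that $\Delta^p\times\Delta^q$ is a nonfacet whenever $p>q+1\ge2$ \cite[Conjecture~1.5]{CPS26}.
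They also studied \emph{prismatical} $4$-polytopes, whose facets are triangular prisms, and asked whether each of these can be subdivided into copies of $\Delta^2\times\Delta^2$ without new vertices \cite[Section~3.2]{CPS26}.

Among products of simplices the evident facet types are the cubes and the products $\Delta^{p-1}\times(\Delta^p)^{k-1}$, which are the facets of $(\Delta^p)^k$.
Our main result is the following.

\begin{theorem}[Products of simplices as facet types]\label{thm:main}\leavevmode
\begin{enumerate}[{\rm (i)}]
\item Let $p\ge q\ge1$ and $r\ge0$. The $r$-fold pyramid over $\Delta^p\times\Delta^q$ is a facet type if and only if $p=q+1$ or $p=q=1$.
\item Let $k\ge2$ and $1\le p_1\le\dots\le p_k$, and suppose that $\Delta^{p_1}\times\dots\times\Delta^{p_k}$ is a facet type. Then $p_{i+1}\le p_i+1$ for every $i$. If $p_1\ge2$, then moreover $p_k=p_1+1$.
\item If $\sY$ is any polytope with $1\le\dim\sY\le p-2$, then $\Delta^p\times\sY$ is a nonfacet.
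\item If $a,b\ge1$ and $a\ge b-1$, then $(\Delta^1)^a\times(\Delta^2)^b$ is a facet type.
\item There is a prismatical $4$-polytope with eighteen facets, no realisation of which can be subdivided without new vertices into polytopes combinatorially isomorphic to $\Delta^2\times\Delta^2$.
\end{enumerate}
\end{theorem}

Part~(i) with $r=0$ proves the conjecture of~\cite{CPS26}.
It also settles the case $p=q$, which the conjecture does not address.
The $d$-polytopes with $d+2$ facets are exactly the pyramids listed in~(i), see~\cite[Sec.~3]{McM71}, so the facet problem is now solved for all of them.
The bound in~(iii) is sharp, as $\sY=\Delta^{p-1}$ shows.
By~(iv) the evident facet types are not the only ones, and~(v) answers the subdivision question in the negative.

The proof in~\cite{CPS26} rests on the fact that a family of prisms with a common bridge point separates the boundary of the polytope.
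For $\Delta^p\times\Delta^q$ the corresponding family has codimension $q$, and it does not separate when $q\ge2$.
In Section~\ref{sec:distant} we replace separation by an extremal argument in the graph of the dual polytope.
In Section~\ref{sec:two} we show that, when no factor is a segment, the dual polytope is a projection of a simple polytope with the same $2$-skeleton, and we then argue homologically.
This lifting can be read as a converse to the observation in~\cite{CPS26} that sections of simplicial polytopes have products of simplices as facets.
Transport of edges along a graph is the notion of connection used by Guillemin and Zara~\cite{GuiZar01}, and McDaniel~\cite{McD12} proved a general lifting theorem in their setting; we give a direct proof of the case we need.
The constructions of Section~\ref{sec:constructions} use products of regular subdivisions, an idea taken from Pfeifle, Pilaud and Santos~\cite{PfePilSan12} and from~\cite{CPS26}.

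For three or more factors our classification is not complete.
Together with the evident examples, Theorem~\ref{thm:main} decides every product of simplices of dimension at most six except $\Delta^1\times\Delta^2\times\Delta^3$.
In general it leaves exactly the following cases open.

\begin{question}
Which of the following are facet types?
\begin{enumerate}[{\rm (a)}]
\item $(\Delta^p)^a\times(\Delta^{p+1})^b$ with $p\ge2$, $a\ge2$ and $b\ge1$.
\item $(\Delta^1)^a\times(\Delta^2)^b$ with $2\le a\le b-2$.
\item Products whose set of factor dimensions is $\{1,\dots,m\}$ for some $m\ge3$.
\end{enumerate}
\end{question}

\section{Preliminaries}

Throughout, $\sP$ is a $d$-polytope with $d\ge3$, and $\sQ\subset\R^d$ is its dual.
We write $\sF_u$ for the facet of $\sP$ corresponding to a vertex $u$ of $\sQ$.
The edges of $\sQ$ at $u$ correspond to the facets of $\sF_u$, and also to the vertices of the vertex figure $\sQ/u$, which is dual to $\sF_u$.
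Two edges at $u$ \emph{span a $2$-face}, that is, lie in a common $2$-face of $\sQ$, exactly when the corresponding facets of $\sF_u$ meet in a ridge of $\sF_u$.

For a set $A$ of edges at $u$, let $\cB_u[A]$ be the complex of proper faces of $\sQ/u$ whose vertices all belong to $A$.
Suppose that $\sF_u\cong\sX\times\sY$ with $\dim\sX,\dim\sY\ge1$, and that $A$ corresponds to the facets $\sX'\times\sY$, where $\sX'$ runs over the facets of $\sX$.
Then $\cB_u[A]$ is the boundary complex of the dual of $\sX$, and so it is a sphere.

A linear function $\xi$ is \emph{generic} if it is injective on the vertices of $\sQ$.
It divides the edges at each vertex into \emph{ascending} and \emph{descending} ones.
The next fact is standard; it underlies the line shellings of~\cite{BruMan71}.

\begin{lemma}\label{lem:half}
Let $\xi$ be generic and let $u$ be a vertex with both ascending and descending edges.
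If $A$ is the set of ascending edges at $u$, or the set of descending edges at $u$, then $\cB_u[A]$ is contractible.
\end{lemma}

\begin{proof}
The hyperplane $\xi=\xi(u)$ cuts $\sQ/u$ and contains none of its vertices.
The part of the boundary of $\sQ/u$ that lies in the open halfspace containing $A$ is an open ball.
It deformation retracts onto $\cB_u[A]$: treat the faces cut by the hyperplane in order of decreasing dimension, projecting each one radially from a relative interior point on the hyperplane.
\end{proof}

\begin{definition}[Transport]
Let $e=uu'$ and $g$ be edges of $\sQ$ at $u$ that span a $2$-face $\sH$.
The \emph{transport} of $g$ along $e$ is the edge of $\sH$ at $u'$ other than $e$.
\end{definition}

\begin{lemma}\label{lem:holonomy}
Let $u$ be a vertex of a $2$-face $\sG$ of $\sQ$.
Let $g\not\subset\sG$ be an edge at $u$ that spans a $2$-face with each of the two edges of $\sG$ at $u$, and suppose that $g$ can be transported once around $\sG$.
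Then all the resulting edges lie in the $3$-dimensional space $L=\aff(\sG\cup g)$, and the last of them is $g$.
\end{lemma}

\begin{proof}
By induction, each step takes place in a $2$-face that lies in $L$ and meets $\sG$ in an edge.
Let $e$ be the edge of $\sG$ used in the last step, and let $\sH$ be the $2$-face in which that step takes place.
Let $\sH'$ be the $2$-face spanned by $e$ and $g$.
The edge $e$ lies in only two facets of the $3$-polytope $\sQ\cap L$, and one of them is $\sG$.
Hence $\sH=\sH'$, and the last edge is $g$.
\end{proof}

The following is an instance of Newman's diamond lemma~\cite{New42}.

\begin{lemma}[Unique sink]\label{lem:sink}
Let $f$ be an injective real function on the vertices of $\sQ$ that agrees with an affine function on each $2$-face.
Let $\Gamma$ be a finite connected graph, and let $\varphi$ be a homomorphism from $\Gamma$ to the graph of $\sQ$.
Suppose that any two edges of $\Gamma$ with a common end lie in a cycle that $\varphi$ maps isomorphically onto the boundary of a $2$-face.
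Measure heights in $\Gamma$ by $f\circ\varphi$, and call a vertex without a lower neighbour a \emph{sink}.
Then $\Gamma$ has exactly one sink, and every other vertex is strictly higher.
\end{lemma}

\begin{proof}
We show by induction on height that descending paths from a vertex $s$ reach only one sink.
Let $s'$ and $s''$ be lower neighbours of $s$, and take a cycle through $ss'$ and $ss''$ as in the hypothesis.
An affine function that is injective on the vertices of a polygon has only one local maximum there.
So $s$ is the top of the cycle, and both $s'$ and $s''$ descend to its bottom.
By induction they reach the same sink.
It follows that adjacent vertices reach the same sink, and $\Gamma$ is connected.
\end{proof}

A subdivision of a polytope is \emph{regular} if its maximal cells are the domains of linearity of a concave piecewise linear function.
A product of regular subdivisions is regular, as one sees by adding the functions.
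We recall one more well-known fact.

\begin{lemma}\label{lem:boundary}
The cells of a regular subdivision of a polytope $\sS$ that lie in the boundary of $\sS$ form a complex isomorphic to the boundary complex of a polytope.
\end{lemma}

\begin{proof}
Let $\psi$ induce the subdivision.
We may assume that $\psi>0$.
Put $\mathsf U=\{(y,h):y\in\sS,\ 0\le h\le\psi(y)\}$ and $v=(y_0,M)$, where $y_0$ is interior to $\sS$ and $M$ is large.
Then $v$ is beyond the upper facets of $\mathsf U$ and beneath all the others.
By~\cite[\S5.2]{Gru03}, the proper faces of $\conv(\mathsf U\cup\{v\})$ through $v$ are the pyramids over the faces of $\mathsf U$ that lie in facets of both kinds.
These faces are the lifts of the boundary cells, so the vertex figure at $v$ is the required polytope.
\end{proof}

\section{Factors of distant dimensions}\label{sec:distant}

This section proves part~(iii) of Theorem~\ref{thm:main} and the first assertion of part~(ii).
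Both come from one obstruction to colouring edges.

\begin{proposition}\label{prop:colour}
The edges of $\sQ$ cannot be coloured red and blue so that the following three conditions hold.
\begin{enumerate}[{\rm (a)}]
\item Two edges with a common end span a $2$-face whenever at least one of them is red.
\item Around every $2$-face the colours are constant or alternate.
\item Both colours occur at every vertex $u$, and for at least one of the two colour classes $A$ at $u$ the complex $\cB_u[A]$ is not contractible.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that such a colouring exists.
We first show that
\begin{equation}\label{eq:nopath}
\text{the two ends of a blue edge are not joined by a red path.}
\end{equation}
Given a blue edge $uu'$, choose a generic linear function for which $u$ and $u'$ are the two lowest vertices of $\sQ$.
Then $u$ and $u'$ are both sinks of the red subgraph.
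By (a) and (b), Lemma~\ref{lem:sink} applies to each component of that subgraph.
So $u$ and $u'$ lie in different components, which proves~\eqref{eq:nopath}.

Next we define a graph $\Gamma$.
Its vertices are the pairs $(v,g)$, where $v$ is a vertex of $\sQ$ and $g$ is a blue edge at $v$.
A blue edge of $\Gamma$ joins $(v,g)$ to $(v',g)$, where $g=vv'$.
For each red edge $vw$ of $\sQ$, a red edge of $\Gamma$ joins $(v,g)$ to $(w,g')$, where $g'$ is the transport of $g$ along $vw$.
This transport exists by~(a), and it is blue by~(b).

Let $\varphi(v,g)=v$.
Two red edges of $\Gamma$ at $(v,g)$ lie over a red $2$-face, whose boundary lifts to a cycle by Lemma~\ref{lem:holonomy}.
A red and a blue edge at $(v,g)$ lie over an alternating $2$-face.
Its boundary lifts to a cycle by pairing each vertex with the blue edge of that $2$-face at the vertex.
Thus Lemma~\ref{lem:sink} applies to each component of $\Gamma$.

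Fix a generic $\xi$.
Among the vertices of $\sQ$ whose red edges all ascend, let $u$ be the highest; such vertices exist, because the lowest vertex of $\sQ$ is one.
By (c) and Lemma~\ref{lem:half}, some blue edge $e=uu'$ at $u$ also ascends.
Hence $(u,e)$ is the sink of its component of $\Gamma$, and every other vertex of that component is strictly higher.

Let $(w,g)$ be a lowest vertex among those joined to $(u',e)$ by a red path in $\Gamma$.
All red edges of $\sQ$ at $w$ ascend, so $\xi(w)\le\xi(u)$ by the choice of $u$.
As $(w,g)$ lies in the component of $(u,e)$, it follows that $(w,g)=(u,e)$.
So a red path joins $u'$ to $u$, contrary to~\eqref{eq:nopath}.
\end{proof}

\begin{theorem}\label{thm:gap}
Let $p\ge3$, and let $\sX$ be a product of one or more simplices, each of dimension at least $p$.
Let $\sY$ be a polytope of positive dimension, no face of which is a $(p-1)$-simplex.
Then $\sX\times\sY$ is a nonfacet.
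\end{theorem}

\begin{proof}
Suppose that every facet of $\sP$ is isomorphic to $\sX\times\sY$, and fix an isomorphism for each facet.
A nonempty face $\sH$ of a facet $\sF$ then has the form $\sH_\sX\times\sH_\sY$.
Its edges are \emph{$\sX$-edges} or \emph{$\sY$-edges}, according to the factor they come from.
Put $\delta_\sF(\sH)=\dim\sH_\sX$.
This is the dimension of the span of the $\sX$-edges of $\sH$ at any one vertex.

Let $\mathsf R$ be a facet of $\sF$.
Every factor of $\mathsf R_\sX$ has dimension at least $p-1$, so every $\sX$-edge of $\mathsf R$ lies in a face of $\mathsf R$ that is a $(p-1)$-simplex.
No $\sY$-edge does, because a simplex face of a product is a face of one factor times a vertex of the other.
Therefore the two facets of $\sP$ containing $\mathsf R$ classify the edges of $\mathsf R$ in the same way.
The facets containing a given face $\sH$ are connected through ridges containing $\sH$, so $\delta(\sH):=\delta_\sF(\sH)$ does not depend on $\sF$.

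Put $n=\dim\sX$.
Colour the edge of $\sQ$ dual to a ridge $\mathsf R$ red if $\delta(\mathsf R)=n-1$, and blue if $\delta(\mathsf R)=n$.
We check the conditions of Proposition~\ref{prop:colour}.
Any two facets of $\sX$ meet in a ridge of $\sX$, since no factor of $\sX$ is a segment.
Also, facets $\sX'\times\sY$ and $\sX\times\sY'$ meet in the ridge $\sX'\times\sY'$.
This gives~(a).
The $2$-face of $\sQ$ dual to a $(d-3)$-face $\sG$ of $\sP$ is red, alternating or blue according as $\delta(\sG)$ is $n-2$, $n-1$ or $n$.
This gives~(b).
The red edges at a vertex induce a sphere in the vertex figure, which gives~(c) and a contradiction.
\end{proof}

Taking $\sX=\Delta^p$ proves Theorem~\ref{thm:main}(iii).
For the first assertion of~(ii), suppose that $p_{i+1}\ge p_i+2$.
Apply Theorem~\ref{thm:gap} with $p=p_{i+1}$, $\sX=\prod_{j>i}\Delta^{p_j}$ and $\sY=\prod_{j\le i}\Delta^{p_j}$.
In particular, the conjecture of~\cite{CPS26} holds.

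The same obstruction applies to pyramids over prisms.

\begin{proposition}\label{prop:pyramid}
For $p\ge3$ and $r\ge0$, the $r$-fold pyramid $\sF$ over $\Delta^p\times\Delta^1$ is a nonfacet.
\end{proposition}

\begin{proof}
Exactly two facets of $\sF$ are simplices, and they do not meet in a ridge of $\sF$.
Each of them meets each of the remaining facets in a ridge, which is a simplex.
Any two of the remaining facets meet in a ridge that is an iterated pyramid over $\Delta^j\times\Delta^1$ for some $j\ge p-2\ge1$, and so is not a simplex.

Suppose that all facets of $\sP$ are isomorphic to $\sF$.
Colour an edge of $\sQ$ blue if the dual ridge is a simplex, and red otherwise.
Then condition~(a) of Proposition~\ref{prop:colour} holds.
The $2$-face dual to a $(d-3)$-face $\sG$ is alternating if $\sG$ is a simplex and red otherwise, so (b) holds.
The blue edges at a vertex induce two isolated points in the vertex figure, so (c) holds.
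This is a contradiction.
\end{proof}

\section{Factors of dimension at least two}\label{sec:two}

Until the end of the proof of Theorem~\ref{thm:twovalues}, we assume that every facet of $\sP$ is isomorphic to $\Delta^{p_1}\times\dots\times\Delta^{p_k}$, where $k\ge2$ and $2\le p_1\le\dots\le p_k$.
Every vertex of $\sQ$ then has degree $D:=d+k-1$, and any two edges with a common end span a $2$-face.
The edges at a vertex $u$ fall into $k$ \emph{clusters}, one for each factor of $\sF_u$.
The cluster of a factor $\Delta^{p_i}$ has $p_i+1\ge3$ edges.

\subsection{Lifting to a simple polytope}

\begin{proposition}\label{prop:lift}
There is a simple $D$-polytope $\sZ$ with a linear projection onto $\sQ$ that induces an isomorphism of $2$-skeleta.
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the vector space of real functions on the vertices of $\sQ$ that agree with an affine function on each $2$-face.
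A \emph{germ} at a vertex $u$ is a real function on the set consisting of $u$ and its neighbours.
We claim that every germ at $u$ extends to a unique member of $\mathcal A$.

Move a germ along an edge $uu'$ as follows.
Keep its values at $u$ and $u'$.
For any other neighbour $w'$ of $u'$, take the $2$-face spanned by $u'u$ and $u'w'$.
Extend the germ affinely from $u$ and its two neighbours in this $2$-face, and use the resulting value at $w'$.
Moving back along $u'u$ undoes this operation.
The germs of any member of $\mathcal A$ are related in this way, which proves uniqueness.

Now move a germ at $u$ once around a $2$-face $\sG$ containing $u$.
At the vertices of $\sG$ the successive germs all agree with one affine function on $\sG$.
Let $g\not\subset\sG$ be an edge at $u$, and put $L=\aff(\sG\cup g)$.
There is a unique affine function on $L$ that agrees with the initial germ at $u$, at the two neighbours of $u$ in $\sG$, and at the other end of $g$.
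By Lemma~\ref{lem:holonomy}, each transport of $g$ is made within $L$.
So, inductively, the successive germs agree with this affine function at the ends of the transports of $g$.
The last transport is $g$ itself, and hence the germ returns unchanged.

The $2$-skeleton of $\sQ$ is simply connected.
So moving the given germ produces a well-defined germ at every vertex, and these germs are the restrictions of a member of $\mathcal A$.
This proves the claim, and it shows that $\dim\mathcal A=D+1$.

Extend $1,x_1,\dots,x_d$ to a basis $1,x_1,\dots,x_d,\eta_1,\dots,\eta_{k-1}$ of $\mathcal A$.
For each vertex $u$ put $\tilde u=(u,\eta_1(u),\dots,\eta_{k-1}(u))\in\R^D$, and let $\sZ$ be the convex hull of these points.
The members of $\mathcal A$ are precisely the affine functions on $\R^D$, evaluated at the points $\tilde u$.
By the claim, the $D$ vectors $\tilde w-\tilde u$, where $w$ is a neighbour of $u$, are linearly independent.

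Suppose that $f\in\mathcal A$ satisfies $f(w)\ge f(u)$ for all neighbours $w$ of $u$.
By the claim, and because $\mathcal A$ contains injective functions, $f$ is a limit of injective members of $\mathcal A$ that satisfy these inequalities strictly.
Lemma~\ref{lem:sink}, applied to the graph of $\sQ$, shows that each of them is minimal at $u$.
Hence so is $f$.
It follows that $\sZ$ lies in the simplicial cone with apex $\tilde u$ generated by the vectors $\tilde w-\tilde u$.
So every $\tilde u$ is a simple vertex of $\sZ$, and its neighbours are the points $\tilde w$.
Finally, each $2$-face of $\sQ$ lifts to a planar polygon, which is the $2$-face of $\sZ$ spanned by any two of its consecutive edges.
All $2$-faces of $\sZ$ arise in this way.
\end{proof}

Let $\cK$ be the boundary complex of the dual of $\sZ$.
It is a simplicial sphere whose vertices are the facets of $\sZ$, and it has one maximal face $\sigma_u$ for each vertex $u$ of $\sQ$.
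We identify the elements of $\sigma_u$ with the edges of $\sQ$ at $u$: an edge stands for the facet of $\sZ$ through $\tilde u$ that does not contain its lift.
An edge and its transport stand for the same facet of $\sZ$.

\begin{lemma}\label{lem:colouring}
The vertices of $\cK$ can be coloured with $[k]=\{1,\dots,k\}$ so that the colour classes within each $\sigma_u$ are the clusters at $u$.
\end{lemma}

\begin{proof}
Let $e=uu'$ be an edge, and let $\mathsf R$ be the dual ridge of $\sP$.
The other edges at $u$ correspond to the facets of $\mathsf R$, and so do the other edges at $u'$.
Transport along $e$ is the resulting bijection.
The ridge $\mathsf R$ is a product of $k$ simplices of positive dimension.
The partition of its facets according to the factors is intrinsic, since the parts are the minimal sets of facets with empty intersection.
Hence transport along $e$ induces a bijection from the clusters at $u$ to the clusters at $u'$.

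Let $\sG$ be a $2$-face containing $u$.
Each cluster at $u$ has an edge outside $\sG$, and by Lemma~\ref{lem:holonomy} this edge returns to itself around $\sG$.
So every cluster returns to itself.
By simple connectivity, the clusters at all vertices can be labelled by $[k]$ compatibly with transport.
The graph of a facet of $\sZ$ is connected, so all the edges that stand for this facet get the same label.
\end{proof}

\subsection{The homological obstruction}

Homology and chains are taken over $\mathbb F_2$, and chain complexes are augmented.
For $I\subseteq[k]$, let $V_I$ be the set of vertices of $\cK$ with colour in $I$, and let $\cK_I$ be the subcomplex induced by $V_I$.

\begin{lemma}\label{lem:acyclic}
If $\varnothing\ne I\subsetneq[k]$, then the reduced homology of $\cK_I$ vanishes.
\end{lemma}

\begin{proof}
Fix a generic $\xi$, and regard it as a linear function on $\sZ$.
Let $\rho_u\subseteq\sigma_u$ be the set of descending edges at $u$.
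The face of $\sZ$ dual to a face $\tau$ of $\cK$ has $\tilde u$ as its lowest vertex exactly when $\rho_u\subseteq\tau\subseteq\sigma_u$.
Hence the intervals $[\rho_u,\sigma_u]$ partition the faces of $\cK$, including the empty face.
Adding them in order of increasing $\xi(u)$ gives a filtration by subcomplexes.

The induced filtration of $\cK_I$ adds, at the step $u$, the faces $\tau$ with $\rho_u\subseteq\tau\subseteq\sigma_u\cap V_I$.
The corresponding quotient of chain complexes is exact unless $\rho_u=\sigma_u\cap V_I$.
In that case the descending edges at $u$ would be the union of some, but not all, of the clusters.
Then $\cB_u[\rho_u]$ would be a sphere, contrary to Lemma~\ref{lem:half}.
So all the quotients are exact, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:twovalues}
We have $p_k=p_1+1$.
\end{theorem}

\begin{proof}
Put $b=p_k$, and let $m$ be the number of indices $i$ with $p_i=b$.
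Let $C_i$ be the chain complex of $\cK_{\{i\}}$.
It vanishes in degrees above $b$, and it is exact by Lemma~\ref{lem:acyclic}.
So there is a set $B_i$ of homogeneous chains such that the elements $x$ and $\partial x$, for $x\in B_i$, form a basis of $C_i$.

Splitting each face by colour embeds the chain complex of $\cK$ in $C_1\otimes\dots\otimes C_k$.
The boundary map is $\partial_1+\dots+\partial_k$, where $\partial_i$ acts on the $i$th factor.
For $\bx=x_1\otimes\dots\otimes x_k$ with $x_i\in B_i$, and for $J\subseteq[k]$, let $\partial_J\bx$ be the result of applying $\partial$ to the factors indexed by $J$.
The elements $\partial_J\bx$ form a basis of the tensor product.
For fixed $\bx$ they span a subcomplex.

Let $z$ be the sum of all maximal faces of $\cK$.
It is a nonzero cycle.
Write $z=\sum_\bx z_\bx$, where $z_\bx$ is a sum of terms $\partial_J\bx$; each $z_\bx$ is then a cycle.
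By Lemma~\ref{lem:colouring}, the multidegree of every term that occurs is a permutation of $(p_1,\dots,p_k)$.

Put $I(\bx)=\{i:\deg x_i=b\}$.
The factors of degree $b$ in $\partial_J\bx$ are those indexed by $I(\bx)\setminus J$.
So $|I(\bx)\setminus J|=m$ for every term of $z_\bx$, and in particular $I(\bx)\ne\varnothing$ if $z_\bx\neq0$.
Applying $\partial_i$ lowers this number to $m-1$ if $i\in I(\bx)$, and preserves it otherwise.
The two kinds of terms cannot cancel, and therefore
\begin{equation}\label{eq:partial}
\sum_{i\in I(\bx)}\partial_i z_\bx=0 .
\end{equation}

Choose $\bx$ with $z_\bx\ne0$ such that $I=I(\bx)$ is minimal under inclusion.
We claim that $I=[k]$.
Suppose not, and pick a term $\partial_J\bx$ of $z_\bx$.
The factors of this term outside $I$ form a basis element of $\bigotimes_{i\notin I}C_i$.
Let $\alpha$ be the coordinate functional of that basis element, and put
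\[
y=(\mathrm{id}\otimes\alpha)(z)\in\bigotimes_{i\in I}C_i .
\]
Then $y\ne0$.
Moreover $y$ is a chain of $\cK_I$, because $\mathrm{id}\otimes\alpha$ sends each face $\sigma_u$ to a multiple of $\sigma_u\cap V_I$.

If $z_{\bx'}$ contributes to $y$, then $x_i'=x_i$ for all $i\notin I$.
Hence $I(\bx')\subseteq I$, and $I(\bx')=I$ by minimality.
Now~\eqref{eq:partial} shows that $y$ is a cycle.
In each contributing term the degrees indexed by $I$ are at least $b-1$, and the other degrees are at most $b-1$.
So the degrees indexed by $I$ are the $|I|$ largest of $p_1,\dots,p_k$.
This means that $y$ lies in the top dimension of $\cK_I$.
A nonzero cycle in the top dimension is not a boundary, which contradicts Lemma~\ref{lem:acyclic}.

Thus $I=[k]$, and every $p_i$ equals $b-1$ or $b$.
If every $p_i$ were equal to $b$, then we would have $z_\bx=\bx$, which is not a cycle.
Hence $p_1=b-1$.
\end{proof}

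This completes the proof of Theorem~\ref{thm:main}(ii).

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm (i)}]
The polytope $\Delta^{q+1}\times\Delta^q$ is the facet type of $\Delta^{q+1}\times\Delta^{q+1}$, and the square is the facet type of the cube.
If all facets of $\sP$ are isomorphic to $\sF$, then all facets of a bipyramid over $\sP$ are pyramids over $\sF$.
This proves sufficiency.

For necessity, the case $q=1$ is Proposition~\ref{prop:pyramid}.
So let $q\ge2$, put $\sY=\Delta^p\times\Delta^q$, and suppose that every facet of $\sP$ is an $r$-fold pyramid over $\sY$.
By Theorem~\ref{thm:twovalues}, it is enough to show that $\sY$ is a facet type.
We may assume that $r\ge1$.

Call a vertex of a polytope an \emph{apex} if it lies in all facets but one.
Neither $\sY$ nor any of its facets has an apex, since each is a product of two simplices of positive dimension.
So each facet $\sF$ of $\sP$ has exactly $r$ apexes, and they span a face $\mathsf A(\sF)$.
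A facet of $\sF$ that contains $\mathsf A(\sF)$ has the same $r$ apexes as $\sF$, while every other facet of $\sF$ has $r-1$ apexes.
Consequently, if $\sF$ and $\sF'$ share a ridge containing $\mathsf A(\sF)$, then $\mathsf A(\sF')=\mathsf A(\sF)$.

Fix $\mathsf A=\mathsf A(\sF)$.
The facets containing $\mathsf A$ are connected through ridges containing $\mathsf A$, so each of them has $\mathsf A$ as its face of apexes.
Hence every facet of the face figure $\sP/\mathsf A$ is isomorphic to $\sY$.
\end{proof}

\section{Segments and triangles}\label{sec:constructions}

\subsection{New facet types}

The construction starts from a subdivision by prisms that has no quadrilateral on its boundary.

\begin{lemma}\label{lem:bipyramid}
A triangular bipyramid has a regular subdivision into twelve triangular prisms in which its six facets are not subdivided.
\end{lemma}

\begin{proof}
Let $\mathsf T\subset\R^2$ be a triangle with the origin in its interior, and put $r(x)=\min\{t\ge0:x\in t\mathsf T\}$.
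The function $r$ is convex, and its domains of linearity are the cones over the three edges of $\mathsf T$.
On the bipyramid $\sS=\{(x,z)\in\R^2\times\R:r(x)+|z|\le4\}$ define
\[
\psi=\min\{16-4r-4z,\ \ 16-4r+4z,\ \ 8-2r,\ \ 6-r\}.
\]
All four expressions are strictly decreasing in $r$.
So $\psi$ is concave, and its domains of linearity are obtained by choosing one expression and one edge of $\mathsf T$.

In the $(r,z)$ halfplane, the regions in which the four expressions attain the minimum are the following:
\begin{itemize}
\item the quadrilateral with vertices $(4,0)$, $(2,1)$, $(0,\frac52)$, $(0,4)$, and its mirror image in the line $z=0$;
\item the triangle with vertices $(4,0)$, $(2,1)$, $(2,-1)$;
\item the quadrilateral with vertices $(2,\pm1)$, $(0,\pm\frac52)$.
\end{itemize}
The cell belonging to a region $\Omega$ and an edge $e$ of $\mathsf T$ is $\{(rx,z):x\in e,\ (r,z)\in\Omega\}$.
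The triangle avoids the axis $r=0$, so its cells are isomorphic to $e\times\Omega$, a triangular prism.
Each quadrilateral has one side on the axis.
Its cells are therefore wedges over a quadrilateral along a side, and these are triangular prisms too.
The sides from $(4,0)$ to $(0,\pm4)$ yield the six facets of $\sS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm (iv)}]
Put $j=a-b+1\ge0$.
Take the product of $b$ copies of the subdivision in Lemma~\ref{lem:bipyramid} and $j$ undivided segments.
This is a regular subdivision.
Each of its maximal boundary cells arises from $(\Delta^2\times\Delta^1)^b\times(\Delta^1)^j$, either by replacing one prism with a triangle or by replacing one segment with a point.
In both cases the cell is isomorphic to $(\Delta^1)^{b+j-1}\times(\Delta^2)^b=(\Delta^1)^a\times(\Delta^2)^b$.
Now apply Lemma~\ref{lem:boundary}.
\end{proof}

\subsection{A prismatical polytope with no subdivision}

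\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm (v)}]
Subdivide a triangle with vertices $1,2,3$ into three triangles at an interior point $0$.
Apply Lemma~\ref{lem:boundary} to the product of two copies of this regular subdivision.
We obtain a prismatical $4$-polytope whose vertices are the pairs $ij\ne00$ with $i,j\in\{0,1,2,3\}$.
Its eighteen facets are
\[
\{0,i,i'\}\times\{j,j'\}\quad\text{and}\quad\{i,i'\}\times\{0,j,j'\},
\]
where $\{i,i'\}$ and $\{j,j'\}$ are $2$-subsets of $\{1,2,3\}$.

Let $\sP$ be any realisation, and suppose that $\mathcal D$ is a subdivision of $\sP$ into copies of $\Delta^2\times\Delta^2$ without new vertices.
Every $3$-face of $\mathcal D$ has six vertices, so every facet of $\sP$ is a face of $\mathcal D$.
Two vertices that differ in both coordinates form a diagonal of a quadrilateral of $\sP$, unless they have the form $i0$ and $0j$.
Hence the two ends of an edge of $\mathcal D$ either share a coordinate or have the form $i0$ and $0j$.

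Consider the cell containing the facet $\{0,1,2\}\times\{1,2\}$.
It has three further vertices $w_0,w_1,w_2$.
They are pairwise adjacent, $w_i$ is adjacent to $i1$ and $i2$, and $01,11,w_1,w_0$ span a quadrilateral.
The adjacencies leave two possibilities:
\[
(w_1,w_2)=(10,20)\ \text{ with }\ w_0\in\{30,03\},
\qquad\text{or}\qquad
(w_0,w_1,w_2)=(03,13,23).
\]
In the first case, exactly three vertices of the quadrilateral lie in a $2$-face of $\sP$.
This face is $\{1,3\}\times\{0,1\}$ if $w_0=30$, and $\{0,1\}\times\{1,3\}$ if $w_0=03$.
That is impossible, because the quadrilateral is planar.
So the cell is $\{0,1,2\}\times\{1,2,3\}$.
By symmetry, $\mathcal D$ contains the six cells $\{0,i,i'\}\times\{1,2,3\}$ and $\{1,2,3\}\times\{0,j,j'\}$.

The prism $\{1,2\}\times\{1,2,3\}$ is not a facet of $\sP$, so it lies in a second cell.
The three further vertices of that cell are pairwise adjacent, and the $j$th of them is adjacent to $1j$ and $2j$.
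As they are not $01,02,03$, they must be $31,32,33$.
So $\{1,2,3\}\times\{1,2,3\}$ is a seventh cell.

Every facet of one of these seven cells is a facet of $\sP$ or is shared by two of them.
Hence $\mathcal D$ has no other maximal cells.
Thus $\mathcal D$ is the union of $\partial\Delta^3\times\Delta^2$ and $\Delta^2\times\partial\Delta^3$, which meet in $\Delta^2\times\Delta^2$.
Its Euler characteristic is $2+2-1=3$, whereas that of $\sP$ is $1$.
This contradiction completes the proof.
\end{proof}

\end{document}
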